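\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\numberwithin{equation}{section}
\newenvironment{enuma}{\begin{enumerate}[\rm(a)]}{\end{enumerate}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\Fin}{\mathfrak{Fin}}
\newcommand{\pcom}{{}^\wedge_p}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ker}{Ker}
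\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Cohomology and fusion of locally finite groups]
{Finite generation of cohomology and the Martino--Priddy conjecture
for locally finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which locally finite groups have finitely generated cohomology.
With coefficients in $\F_p$, they are the groups having a $p$-artinian
quotient with the same cohomology, or equivalently, those whose $p$-completed
classifying space is that of a $p$-local compact group. With coefficients in
$\Z$, they are the groups having a finite quotient with the same cohomology.
We then show that the Martino--Priddy conjecture holds for locally finite
groups with finitely generated mod $p$ cohomology, and that it fails, at
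every prime, for countable locally finite groups in general.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be a prime. A locally finite group $G$ is \emph{$p$-artinian} if its
$p$-subgroups satisfy the descending chain condition, or equivalently, if its
elementary abelian $p$-subgroups are finite \cite[\S1]{BLO10}. We write
$BG\pcom$ for the Bousfield--Kan $p$-completion of the classifying space of
$G$. For a finite $p$-group $P$, we let $\Rep(P,G)$ be the set of
$G$-conjugacy classes of homomorphisms $P\to G$. Two locally finite groups
$G$ and $H$ \emph{have the same $p$-fusion} if $\Rep(-,G)$ and $\Rep(-,H)$
are isomorphic as functors on finite $p$-groups. For finite groups, this
means that their fusion systems are isomorphic. The Martino--Priddy
conjecture \cite{MP}, proved by Oliver \cite{O1,O2}, says that finite groups
with the same $p$-fusion have homotopy equivalent $p$-completed classifying
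spaces.

Several papers carry this theory over to infinite locally finite groups.
Broto, Levi, and Oliver showed that $BG\pcom$ is the classifying space of a
$p$-local compact group when $G$ is $p$-artinian and satisfies a chain
condition on centralizers \cite[Theorem 8.7]{BLO3}. A gap in that proof was
closed by Oliver's work on limits over orbit categories \cite{O3}, and the
condition on centralizers was removed in \cite{BLO10}. Molinier \cite{Mo}
described $BG\pcom$ by a centric linking system under certain countability
hypotheses. Combined with \cite{BCHV} and \cite{LL}, the results of
\cite{BLO10} show that $p$-artinian groups have finitely generated mod $p$
cohomology and satisfy the Martino--Priddy conjecture.

These are all sufficient conditions, and we ask here how far the theory
really extends. A group with small cohomology can have very large
$p$-subgroups. For example, $GL_n(\ov\F_p)$ is mod $p$ acyclic \cite{Q}, and
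so are some infinite locally finite $p$-groups. Our main theorem says that
when the cohomology is finitely generated, the excess can always be factored
out.

\begin{Th}\label{ThA}
For a prime $p$ and a locally finite group $G$, the following are equivalent.
\begin{enuma}
\item The algebra $H^*(G;\F_p)$ is finitely generated.
\item There is $M\nsg G$ such that $G/M$ is $p$-artinian and the inflation
$H^*(G/M;\F_p)\to H^*(G;\F_p)$ is an isomorphism.
\item The space $BG\pcom$ has the homotopy type of the classifying space of a
$p$-local compact group.
\end{enuma}
\end{Th}

Theorem \ref{ThA} is proved in Section \ref{s:maps}. It rests on Theorem
\ref{t:factor}, which applies to every locally finite group $G$. That theorem
says that a map from $BG$ to a $p$-complete space with finite fundamental
$p$-group and finitely generated cohomology factors through a $p$-artinian
quotient of $G$.

By working at all primes at once, we obtain a converse to the finite
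generation theorem of Evens and Venkov \cite{Ev}.

\begin{Th}\label{ThB}
Let $G$ be a locally finite group. The ring $H^*(G;\Z)$ is finitely generated
if and only if there is $M\nsg G$ of finite index such that
$H_*(G;\Z)\to H_*(G/M;\Z)$ is an isomorphism.
\end{Th}

The closest earlier result that we know is due to Berrick and Kropholler
\cite{BeK}: a locally finite group whose homology vanishes in all large
degrees is acyclic.

The remaining two theorems concern the Martino--Priddy conjecture.

\begin{Th}\label{ThC}
Let $G$ and $H$ be locally finite groups with the same $p$-fusion. If
$H^*(G;\F_p)$ is finitely generated, then $BG\pcom\simeq BH\pcom$.
\end{Th}

Some finiteness hypothesis is needed in Theorem \ref{ThC}. As in
\cite{BLO10}, a $p$-subgroup $S\le G$ is \emph{Sylow} if it contains a
conjugate of every $p$-subgroup. It is \emph{weakly Sylow} if it is maximal
and contains an isomorphic copy of every $p$-subgroup. The fusion system
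$\calf_S(G)$ consists of all homomorphisms between subgroups of $S$, finite
or not, that are induced by conjugation in $G$.

\begin{Th}\label{ThD}
For every prime $p$, there are countable locally finite groups $G_1$ and
$G_2$ with the same $p$-fusion such that
$(BG_1)\pcom\not\simeq(BG_2)\pcom$. They can be chosen to be solvable of
finite exponent, and to satisfy either one of the following conditions.
\begin{enuma}
\item They have a common Sylow $p$-subgroup, which is nilpotent and has
finite index in both.
\item They have a common weakly Sylow $p$-subgroup $S$, and
$\calf_S(G_1)=\calf_S(G_2)$.
\end{enuma}
\end{Th}

To prove Theorem \ref{ThA}, we study the set of $p$-elements of $G$ on which
the completion map $BG\to BG\pcom$ is nullhomotopic. This is a kernel in the
sense of Dwyer and Wilkerson \cite[\S7]{DW2} and Notbohm \cite{No}. A priori
it is only a strongly closed set, and the problem is to show that it comes
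from a normal subgroup. For this we use the classification of strongly closed
subgroups by Foote \cite{Fo} and Flores and Foote \cite{FF1}. That
classification was combined with Zabrodsky's lemma in \cite{FF2}, in order to
study cellular approximations of classifying spaces of finite groups.
Theorems \ref{ThA}, \ref{ThB}, and \ref{ThC} thus depend on the
classification of finite simple groups. Theorem \ref{ThD} does not.

In Section \ref{s:background}, we list the results from homotopy theory that
we need. Section \ref{s:closed} is purely group theoretic, and produces
$p$-artinian quotients from strongly closed sets. Theorems \ref{ThA},
\ref{ThB}, and \ref{ThC} are proved in Sections \ref{s:maps},
\ref{s:integral}, and \ref{s:fusion}. The examples for Theorem \ref{ThD} are
built in Section \ref{s:examples}.

\medskip
\noindent\textbf{Notation:} Cohomology has coefficients in $\F_p$ unless
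others are shown. For a group $G$,
\begin{itemize}
\item $\kappa_G\colon BG\to BG\pcom$ is the completion map;
\item $\Fin(G)$ is the set of finite subgroups, ordered by inclusion;
\item $\rk_p(G)$ is the supremum of the ranks of the elementary abelian
$p$-subgroups of $G$, and $\srk_p(G)$ is the supremum of the ranks of its
elementary abelian $p$-sections; and
\item ${}^gx=gxg^{-1}$.
\end{itemize}
A map defined on $BG$ is \emph{null on} $H\le G$ if its restriction to $BH$
is nullhomotopic. We write $\map(X,Z)_0$ for the space of nullhomotopic maps.

\section{Background on classifying spaces}\label{s:background}

We first name the class of spaces that will serve as targets.

\begin{Defi}
A space $Z$ is \emph{noetherian} (at $p$) if it is connected and
$p$-complete, $\pi_1(Z)$ is a finite $p$-group, and $H^*(Z)$ is a finitely
generated algebra.
\end{Defi}

\begin{Lem}\label{l:good}
If $G$ is locally finite and $H^*(G)$ is finitely generated, then $\kappa_G$
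is a mod $p$ equivalence and $BG\pcom$ is noetherian.
\end{Lem}

\begin{proof}
Since $H_1(G;\F_p)$ is finite, some $K\in\Fin(G)$ maps onto it. By the
Burnside basis theorem, $K$ maps onto every finite $p$-group quotient of $G$.
So there is a largest such quotient $\pi=G/G_0$. Every nonzero
$\F_p\pi$-module has the trivial module $\F_p$ as a quotient, and hence
$H_1(G_0;\F_p)=0$ by the maximality of $\pi$. Thus $BG_0$ is $p$-good with
simply connected completion \cite[VII.3.2]{BK}. By the fibre lemma
\cite[II.5.1]{BK}, $(BG_0)\pcom\to BG\pcom\to B\pi$ is a fibration sequence.
So $\pi_1(BG\pcom)\cong\pi$, and $\kappa_G$ is a mod $p$ equivalence by a
comparison of Serre spectral sequences. Hence $BG\pcom$ is $p$-complete
\cite[I.5.2]{BK}.
\end{proof}

\begin{Prop}\label{p:noeth}
Let $Z$ be a noetherian space whose cohomology is generated by $r$
homogeneous elements of positive degree.
\begin{enuma}
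\item For each finite $p$-group $P$, the inclusion of the constant maps
$Z\to\map(BP,Z)_0$ is a weak equivalence.
\item A map $BC_p\to Z$ which is zero on $H^{>0}(Z)$ is nullhomotopic.
\item If $V$ is an elementary abelian $p$-group of finite rank greater than
$r$, then each map $f\colon BV\to Z$ is null on some subgroup of order $p$.
\end{enuma}
\end{Prop}

\begin{proof}
\textbf{(a)} By a theorem of Dwyer and Wilkerson \cite[\S1]{DW1}, if $Y$ is
simply connected and $p$-complete and $H^*(Y)$ is finitely generated, then
the component of the constant map in the pointed mapping space
$\map_*(BP,Y)$ is weakly contractible. This applies to the universal cover
$Y$ of $Z$. Indeed, $Y$ is $p$-complete by the fibre lemma. Also,
$H^*(Y)=H^*(Z;\F_p[\pi_1(Z)])$ is a finitely generated $H^*(Z)$-module, since
the coefficient module has a finite filtration with trivial factors. The
components of the constant map in $\map_*(BP,Y)$ and $\map_*(BP,Z)$ agree,
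and (a) follows.

\textbf{(b)} By Lannes's theorem \cite[Th\'eor\`eme 3.1.1]{La}, homotopy
classes of maps from $BC_p$ to a $p$-complete space with cohomology of finite
type are determined by their effect in cohomology.

\textbf{(c)} The quotient of $H^*(V)$ by its nilradical is the symmetric
algebra on $V^*$. Let $I$ be the ideal in this algebra generated by the image
of $H^{>0}(Z)$. It is generated by $r$ homogeneous elements of positive
degree, so its zero set in $V\otimes\ov\F_p$ has positive dimension. Also,
$I$ is invariant under the Steenrod powers (the squares if $p=2$). By a
theorem of Serre \cite[Proposition 1]{Se}, the zero set of such an ideal is a
union of linear subspaces defined over $\F_p$. It therefore contains some
$0\ne v\in V$. So the image of $H^{>0}(Z)$ in $H^*(\gen v)$ consists of
nilpotent elements. For $p=2$ it is then zero. For odd $p$ it lies in odd
degrees and is closed under the Bockstein, and again it is zero. By (b), $f$
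is null on $\gen v$.
\end{proof}

Let $\calf$ be a saturated fusion system over a discrete $p$-toral group $S$.
By \cite{LL}, it has an associated centric linking system $\mathcal L$,
unique up to isomorphism. So the classifying space
$B\calf=|\mathcal L|\pcom$ of the $p$-local compact group
$(S,\calf,\mathcal L)$ depends only on $\calf$. When $S\le G$, we let
$\ov\calf_S(G)$ be the fusion system over $S$ whose morphisms are the
homomorphisms that agree, on each finite subgroup, with conjugation by some
element of $G$. We will use the following known results.

\begin{Thm}\label{t:known}
\begin{enuma}
\item The space $B\calf$ is $p$-complete and determines $\calf$ up to
isomorphism. There is a map $\theta\colon BS\to B\calf$ with the following
property. For a finite $p$-group $P$ and $\psi,\psi'\in\Hom(P,S)$, we have
$\theta\circ B\psi\simeq\theta\circ B\psi'$ if and only if
$\psi'=\varphi\psi$ for some $\varphi\in\Hom_\calf(\psi(P),S)$
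\cite[Proposition 4.4 and Theorems 6.3 and 7.4]{BLO3}.
\item The algebra $H^*(B\calf)$ is finitely generated \cite{BCHV}.
\item Let $G$ be locally finite and $p$-artinian. Then $G$ has a weakly Sylow
$p$-subgroup $S$. It is discrete $p$-toral and contains a conjugate of every
finite $p$-subgroup. The fusion system $\ov\calf_S(G)$ is saturated, and
$BG\pcom\simeq B\ov\calf_S(G)$. The image of $H^*(G)$ in $H^*(S)$ consists of
the classes that are stable under all $G$-conjugations between finite
subgroups of $S$ \cite[Theorems A and C]{BLO10}.
\end{enuma}
\end{Thm}

\begin{Cor}\label{c:artin}
Let $G$ be a locally finite group.
\begin{enuma}
\item If $BG\pcom\simeq B\calf$ for some $\calf$, and in particular if $G$ is
$p$-artinian, then $H^*(G)$ is finitely generated.
\item If $G$ is $p$-artinian and $C\le G$ has order $p$, then the restriction
$H^{>0}(G)\to H^{>0}(C)$ is nonzero. Hence $\kappa_G$ is not null on $C$.
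\end{enuma}
\end{Cor}

\begin{proof}
In (a), $BG\pcom$ is $p$-complete, so $\kappa_G$ is a mod $p$ equivalence
\cite[I.5.2]{BK}, and Theorem \ref{t:known}(b) applies. In (b), let $S$ be as
in Theorem \ref{t:known}(c) and set $\calf=\ov\calf_S(G)$. We can assume that
$C\le S$. Then $\theta$ is not null on $C$. By Lannes's theorem, there is
$x\in H^{>0}(B\calf)$ such that $\theta^*(x)$ is nonzero on $C$. The class
$\theta^*(x)$ is stable by Theorem \ref{t:known}(a), so it extends to $G$.
\end{proof}

\section{Strongly closed sets}\label{s:closed}

Let $K$ be a finite group and $S\in\Syl_p(K)$. A subgroup $A\le S$ is
\emph{strongly closed} if no element of $A$ is $K$-conjugate to an element of
$S\smallsetminus A$. Such a subgroup is normal in $S$, and its image in any
quotient of $K$ is strongly closed. We need the following part of the
classification of these subgroups.

\begin{Thm}[Foote \cite{Fo}, Flores--Foote \cite{FF1}]\label{t:FF}
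Let $L$ be a nonabelian finite simple group, let $S\in\Syl_p(L)$, and let
$1<A<S$ be strongly closed. Then one of the following holds.
\begin{enumerate}[\rm(i)]
\item $S$ is abelian and homocyclic, and $A\le\Phi(S)$.
\item $L$ is $PSU_3(p^k)$, or $Sz(2^k)$ with $p=2$, or ${}^2G_2(3^k)$ with
$p=3$, and $A\le\Phi(S)$.
\item $L$ is sporadic, or $p=3$ and $L\cong G_2(q)$ with $3\nmid q$.
\end{enumerate}
\end{Thm}

In case (i), $\srk_p(S)=\srk_p(S/A)$. In case (ii), $|S|\le p^{3k}$ and
$|S/\Phi(S)|\ge p^k$. In case (iii), $\srk_p(S)$ is bounded. So there is an
absolute constant $c_0$ such that
\begin{equation}\label{e:simple}
\srk_p(L)\le 3\,\srk_p(S/A)+c_0
\end{equation}
whenever $L$ is nonabelian simple and $A<S$ is strongly closed. (This is
trivial when $A=1$.) By the classification of finite simple groups, we can
also choose $c_0$ so that $\srk_\ell(\Out(L))\le c_0$ for all nonabelian
simple $L$ and all primes $\ell$.

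We recall some standard properties of the generalized Fitting subgroup.
Assume $O_{p'}(K)=1$. Let $L_1,\dots,L_m$ be the components of $K$, and set
$E=L_1\cdots L_m$ and $\ov L_i=L_i/Z(L_i)$. Then $Z(E)$ is a $p$-group, $p$
divides each $|\ov L_i|$, and $E/Z(E)=\prod\ov L_i$. Also,
\begin{equation}\label{e:F*}
\parbox{0.85\textwidth}{$C_K(O_p(K)E)\le O_p(K)$, and $K/C_K(E)$ has a normal
subgroup that embeds in $\prod_i\Aut(\ov L_i)$, with quotient a subgroup of
$\Sigma_m$.}
\end{equation}

\begin{Lem}\label{l:rank}
For each $r$, there is a number $c(r)$ with the following property. Let $K$
be a finite group, let $S\in\Syl_p(K)$, and let $A\le S$ be strongly closed
with $\srk_p(S/A)\le r$. Assume that $A$ contains no Sylow $p$-subgroup of a
nontrivial normal subgroup of $K$. Then $\srk_p(K)\le c(r)$.
\end{Lem}

\begin{proof}
The hypothesis implies that $O_{p'}(K)=1$. It also implies that
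$A\cap O_p(K)=1$, since this subgroup is normal in $K$ by strong closure. We
use the above notation, and set $S_i=S\cap L_i$ and $A_i=A\cap L_i$. Thus
$S\cap E=S_1\cdots S_m$.

If $A_i=S_i$, then by strong closure, $S_j\le A$ for each $K$-conjugate $L_j$
of $L_i$. So $A$ contains a Sylow $p$-subgroup of the normal closure of
$L_i$, which is impossible. Hence $A_i<S_i$, and $D_i=\Phi(S_i)A_i$ is a
proper subgroup of $S_i$.

Suppose that $x\in S_i$ satisfies
\begin{equation}\label{e:central}
g\in L_i,\ n\ge1,\ {}^g(x^n)\in S_i\quad\Longrightarrow\quad
{}^g(x^n)\in x^nA_i .
\end{equation}
By the evaluation formula, the transfer $L_i\to S_i/D_i$ sends $x$ to the
class of $x^{|L_i:S_i|}$. The transfer is trivial since $L_i$ is perfect, and
so $x\in D_i$.

Condition \eqref{e:central} clearly holds for $x\in Z(L_i)$. It also holds
for $x=a_i$ whenever $a=a_1\cdots a_m\in A\cap E$ with $a_j\in S_j$. For if
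$g\in L_i$ and ${}^g(a_i^n)\in S_i$, then ${}^g(a^n)$ lies in $S$ and hence
in $A$, and so $a_i^{-n}\cdot{}^g(a_i^n)=a^{-n}\cdot{}^g(a^n)\in A_i$. We
conclude that there is a well defined surjection
$S\cap E\to\prod_{i=1}^mS_i/D_i$ which is trivial on $A\cap E$. Thus
$m\le r$.

Since $A_iZ(L_i)\le D_i<S_i$, the image of $A_i$ in $\ov L_i$ is a strongly
closed proper subgroup of a Sylow subgroup. By \eqref{e:simple},
$\srk_p(\Aut(\ov L_i))\le3r+2c_0$. So $\srk_p(K/C_K(E))$ is bounded in terms
of $r$ by \eqref{e:F*}. Finally, $[A,O_p(K)]\le A\cap O_p(K)=1$, and hence
$C_A(E)\le A\cap O_p(K)=1$ by \eqref{e:F*} again. So $A$ embeds in
$K/C_K(E)$, and $\srk_p(K)\le\srk_p(A)+r$ is bounded in terms of $r$.
\end{proof}

We now pass to locally finite groups.

\begin{Defi}
A \emph{strongly closed set} in a locally finite group $G$ is a set $\caln$
of $p$-elements, invariant under conjugation, such that $\caln\cap P$ is a
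subgroup for each finite $p$-subgroup $P\le G$. It has \emph{finite corank}
if the numbers $\srk_p(P/(\caln\cap P))$ are bounded.
\end{Defi}

Let $\caln$ be strongly closed, and let $K\in\Fin(G)$ and $S\in\Syl_p(K)$. If
$M_1,M_2\nsg K$ have all their $p$-elements in $\caln$, then so does
$M_1M_2$, since it has $(S\cap M_1)(S\cap M_2)$ as a Sylow $p$-subgroup. So
$K$ has a largest normal subgroup $O_\caln(K)$ with this property.

\begin{Prop}\label{p:quotient}
Let $\caln$ be a strongly closed set in a locally finite group $G$.
\begin{enuma}
\item There is a largest normal subgroup $O_\caln(G)$ of $G$ all of whose
$p$-elements lie in $\caln$.
\item Each finite subgroup of $G/O_\caln(G)$ embeds in $K/O_\caln(K)$ for
some $K\in\Fin(G)$. Conversely, each $K/O_\caln(K)$ is a section of
$G/O_\caln(G)$.
\item If $\caln$ has finite corank, then $G/O_\caln(G)$ is $p$-artinian.
\end{enuma}
\end{Prop}

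\begin{proof}
\textbf{(a)} For $K\le K'$ in $\Fin(G)$, we have
\begin{equation}\label{e:mono}
O_\caln(K')\cap K\le O_\caln(K).
\end{equation}
Let $M$ be the set of $g\in G$ such that $g\in O_\caln(K)$ for every
$K\in\Fin(G)$ containing $g$. If $g,h\in M$ and $gh^{-1}\in K$, then
$gh^{-1}\in O_\caln(K)$ by \eqref{e:mono} with $K'=\gen{K,g,h}$. So $M$ is a
subgroup, and it is clearly normal. Its $p$-elements lie in $\caln$. If $M'$
is another normal subgroup with this property, then $M'\cap K\le O_\caln(K)$
for all $K$, and so $M'\le M$. Thus $M=O_\caln(G)$.

\textbf{(b)} A finite subgroup of $G/M$ has the form $K_0M/M$ with $K_0$
finite. For each $g\in K_0\smallsetminus M$, choose $K_g\in\Fin(G)$ with
$g\in K_g\smallsetminus O_\caln(K_g)$. Let $K$ be generated by $K_0$ and the
$K_g$. Then $K_0\cap O_\caln(K)=K_0\cap M$ by \eqref{e:mono}, which proves
the first statement. The second holds since $K\cap M\le O_\caln(K)$.

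\textbf{(c)} Let $r$ bound the corank. For $K\in\Fin(G)$ and
$S\in\Syl_p(K)$, the subgroup $A=\caln\cap S$ is strongly closed and contains
$S\cap O_\caln(K)$. By the maximality of $O_\caln(K)$, its image in
$K/O_\caln(K)$ satisfies the hypotheses of Lemma \ref{l:rank}. So
$\srk_p(K/O_\caln(K))\le c(r)$, and $\rk_p(G/M)\le c(r)$ by (b).
\end{proof}

\section{Maps to noetherian spaces}\label{s:maps}

The first lemma is a form of Zabrodsky's lemma for locally finite groups.

\begin{Lem}\label{l:zab}
Let $Z$ be noetherian, let $G$ be locally finite, and let $M\nsg G$. Then the
map $[B(G/M),Z]\to[BG,Z]$ is injective. Its image consists of the maps that
are null on every finite $p$-subgroup of $M$.
\end{Lem}

\begin{proof}
Let $\calo=\calo_p^f(M)$ be the category of orbits $M/P$ for finite
$p$-subgroups $P\le M$. The $M$-space $\hocolim_\calo(M/P)$ is the nerve of
the category of pointed orbits, which has the initial object $(M/1,1)$. So it
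is contractible, and $\hocolim_\calo(EM/P)\to BM$ is an equivalence. The
space of maps $BM\to Z$ that are null on all finite $p$-subgroups is
therefore equivalent to
\[ \holim_{\calo}\,\map(EM/P,Z)_0\simeq\holim_{\calo}Z\simeq\map(|\calo|,Z), \]
where we have used Proposition \ref{p:noeth}(a). By \cite[Example 4.2]{O3},
applied to the trivial module $\F_p$, the higher limits of the constant
functor $\F_p$ over $\calo$ are the same as those over $\Fin(M)$. This poset
has a least element, so $|\calo|$ is mod $p$ acyclic. Since $Z$ is
$p$-complete, $\map(|\calo|,Z)\simeq Z$.

Thus a map $BM\to Z$ that is null on all finite $p$-subgroups is
nullhomotopic, and $Z\to\map(BM,Z)_0$ is an equivalence. By
\cite[Proposition 3.5]{Dw}, the latter implies that $\map(B(G/M),Z)$ is
carried by an equivalence onto the space of maps $BG\to Z$ that are null on
$M$.
\end{proof}

For $f\colon BG\to Z$, let $\caln(f)$ be the set of $p$-elements $g\in G$
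such that $f$ is null on $\gen g$. For finite $p$-groups, the next lemma is
essentially contained in \cite[\S7]{DW2} and \cite{No}.

\begin{Lem}\label{l:kernel}
Let $Z$ be noetherian, let $G$ be locally finite, and let $f\colon BG\to Z$
be a map. Then $\caln(f)$ is a strongly closed set of finite corank, and $f$
is null on every finite $p$-subgroup contained in $\caln(f)$.
\end{Lem}

\begin{proof}
Call a finite $p$-subgroup of $G$ \emph{null} if $f$ is null on it. Subgroups
and conjugates of null subgroups are null. Suppose $A$ and $A'$ are null and
$A'$ normalizes $A$. By Lemma \ref{l:zab}, the restriction of $f$ to $B(AA')$
factors through a map $h\colon B(AA'/A)\to Z$. The composite of $h$ with
$BA'\to B(AA'/A)$ is nullhomotopic, and $A'$ maps onto $AA'/A$. So $h$ is
nullhomotopic by the injectivity in Lemma \ref{l:zab}, and $AA'$ is null.

Fix a finite $p$-subgroup $P\le G$ and a maximal null subgroup $A\le P$. If
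$N_P(A)<P$, choose $g\in N_P(N_P(A))\smallsetminus N_P(A)$. Then
${}^gA\le N_P(A)$, so $A\cdot{}^gA$ is a null subgroup larger than $A$, a
contradiction. Thus $A\nsg P$, and $A$ contains every null subgroup of $P$ by
the last paragraph. So $\caln(f)\cap P=A$.

It remains to bound the corank. By Lemma \ref{l:zab}, $f|_{BP}$ factors
through a map $B(P/A)\to Z$. This is not null on any subgroup of order $p$,
by the maximality of $A$. So $\rk_p(P/A)\le r$, where $r$ is as in
Proposition \ref{p:noeth}. This bounds the sectional rank too: if $D$ is a
maximal abelian normal subgroup of $P/A$, then $D$ has rank at most $r$, the
quotient by $D$ embeds in $\Aut(D)$, and each $p$-subgroup of $\Aut(D)$ is
generated by $r(5r-1)/2$ elements \cite[Lemma 7.44]{Ro}.
\end{proof}

\begin{Thm}\label{t:factor}
Let $G$ be a locally finite group, let $Z$ be a noetherian space, and let
$f\colon BG\to Z$ be a map. Set $M=O_{\caln(f)}(G)$. Then $G/M$ is
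$p$-artinian, and $f$ factors through $B(G/M)$, uniquely up to homotopy.
\end{Thm}

\begin{proof}
The first statement follows from Lemma \ref{l:kernel} and Proposition
\ref{p:quotient}(c). Every finite $p$-subgroup of $M$ lies in $\caln(f)$, so
the second follows from Lemmas \ref{l:kernel} and \ref{l:zab}.
\end{proof}

When $H^*(G)$ is finitely generated, Lemma \ref{l:good} lets us apply this to
the completion map. In that case, we set
\[ \caln_p(G)=\caln(\kappa_G)\qquad\text{and}\qquad
R_p(G)=O_{\caln_p(G)}(G). \]

\begin{Thm}\label{t:main}
Let $G$ be a locally finite group such that $H^*(G)$ is finitely generated.
\begin{enuma}
\item The group $G/R_p(G)$ is $p$-artinian.
\item If $M\nsg G$ and $G/M$ is $p$-artinian, then $\caln_p(G)\subseteq M$.
In particular, $\caln_p(G)$ is the set of all $p$-elements of $R_p(G)$, and
is the smallest strongly closed set of finite corank in $G$.
\item If $M\nsg G$, $G/M$ is $p$-artinian, and $M\le R_p(G)$, then
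$H^*(G/M)\to H^*(G)$ is an isomorphism.
\end{enuma}
\end{Thm}

\begin{proof}
Point (a) is part of Theorem \ref{t:factor}. For the others, let
$\rho\colon G\to\ov G=G/M$ be the projection. By Corollary \ref{c:artin}(a)
and Lemma \ref{l:good}, $B\ov G\pcom$ is noetherian and $\kappa_{\ov G}$ is a
mod $p$ equivalence.

\textbf{(b)} Let $g\in\caln_p(G)$. The map
$\kappa_{\ov G}\circ B\rho=(B\rho)\pcom\circ\kappa_G$ is null on $\gen g$. By
Lemma \ref{l:zab}, applied to the surjection $\gen g\to\gen{\rho(g)}$, the
map $\kappa_{\ov G}$ is null on $\gen{\rho(g)}$. So $\rho(g)=1$ by Corollary
\ref{c:artin}(b). The remaining statements follow upon taking $M=R_p(G)$, and
$M=O_\caln(G)$ for an arbitrary strongly closed set $\caln$ of finite corank.

\textbf{(c)} By Theorem \ref{t:factor}, there is
$s\colon B\ov G\to BG\pcom$ such that $s\circ B\rho\simeq\kappa_G$. Then
\[ (B\rho)\pcom\circ s\circ B\rho\simeq(B\rho)\pcom\circ\kappa_G
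=\kappa_{\ov G}\circ B\rho, \]
and so $(B\rho)\pcom\circ s\simeq\kappa_{\ov G}$ by Lemma \ref{l:zab}. Both
$\kappa_G$ and $\kappa_{\ov G}$ are mod $p$ equivalences. So the relation
$s\circ B\rho\simeq\kappa_G$ shows that $s^*$ is injective, and the relation
$(B\rho)\pcom\circ s\simeq\kappa_{\ov G}$ shows that it is surjective. Hence
$s^*$ and $(B\rho)^*$ are isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThA}]
Theorem \ref{t:main}(a,c) shows that (a) implies (b), with $M=R_p(G)$. If (b)
holds, then $BG\pcom\simeq B(G/M)\pcom$, and (c) follows from Theorem
\ref{t:known}(c). Finally, (c) implies (a) by Corollary \ref{c:artin}(a).
\end{proof}

We note two consequences. The first says that allowing large $p$-subgroups
does not help to realize exotic classifying spaces.

\begin{Cor}
Let $G$ be a locally finite group.
\begin{enuma}
\item If $BG\pcom\simeq B\calf$ for a saturated fusion system $\calf$ over a
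discrete $p$-toral group, then $\calf\cong\ov\calf_S(\ov G)$ for a
$p$-artinian quotient $\ov G$ of $G$ and a weakly Sylow $p$-subgroup
$S\le\ov G$. If $S$ is finite, then $\calf$ is the fusion system of a finite
group.
\item If $G$ is simple, then $H^*(G)$ is finitely generated if and only if
$G$ is $p$-artinian or mod $p$ acyclic.
\end{enuma}
\end{Cor}

\begin{proof}
Both follow from Theorems \ref{ThA} and \ref{t:known}. When $S$ is finite,
$\ov\calf_S(\ov G)$ has finitely many morphisms, and hence is the fusion
system of a finite subgroup of $\ov G$ containing $S$.
\end{proof}

\section{Integral cohomology}\label{s:integral}

An infinite simple locally finite group can have finite Sylow $p$-subgroups,
so Theorem \ref{ThB} does not follow by looking at one prime at a time. We
use the primes at which $G$ is acyclic to control the quotients $G/R_p(G)$ at
the others.

\begin{proof}[Proof of Theorem \ref{ThB}]
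The condition is sufficient by the theorem of Evens and Venkov. Assume
conversely that $H^*(G;\Z)$ is finitely generated.

For $n\ge1$, the group $H_n(G;\Z)$ is torsion. So $H^1(G;\Z)=0$, and
$H^{n+1}(G;\Z)\cong\Hom(H_n(G;\Z),\mathbb Q/\Z)$ is profinite. It is also
countable, and hence finite. Thus $H^{>0}(G;\Z)$ is annihilated by some
integer $e>0$. The ring $H^*(G;\Z)$ is noetherian, so the Bockstein exact
sequence shows that $H^*(G;\F_p)$ is a finitely generated $H^*(G;\Z)$-module
for every prime $p$. In particular, $R_p(G)$ is defined for every $p$.

If $\ell\nmid e$ is a prime, then $G$ is mod $\ell$ acyclic, and so
$\caln_\ell(G)$ contains all $\ell$-elements of $G$. By Theorem
\ref{t:main}(b),
\begin{equation}\label{e:acyclic}
\parbox{0.85\textwidth}{if $\ell\nmid e$, then $R_\ell(G)=G$, and no
$\ell$-artinian quotient of $G$ has an element of order $\ell$.}
\end{equation}
Fix a prime $p$, and set $\caln=\caln_p(G)$ and $\ov G=G/R_p(G)$.

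\smallskip\noindent\textbf{Step 1: the finite $p$-subgroups of $\ov G$ have
bounded order.} If not, then by Theorem \ref{t:known}(c), there is
$D\le\ov G$ with $D\cong\Z/p^\infty$. The projection $G\to\ov G$ is a mod $p$
equivalence, so it induces an isomorphism in cohomology with coefficients in
the $p$-adic integers $\Z_p$. Hence the composite
\[ H^{>0}(G;\Z)\longrightarrow H^*(G;\F_p)\cong H^*(\ov G;\F_p)
\longrightarrow H^*(D;\F_p)=\F_p[x] \]
factors through the torsion free group $H^*(D;\Z_p)=\Z_p[x]$, and is zero.
Since $H^*(G;\F_p)$ is a finitely generated $H^*(G;\Z)$-module, the image of
$H^*(\ov G;\F_p)$ in $\F_p[x]$ is a finite dimensional subalgebra. So it is
$\F_p$, which contradicts Corollary \ref{c:artin}(b).

\smallskip\noindent\textbf{Step 2: $\ov G$ is finite.} Let $p^a$ be the bound
found in Step 1. Consider the groups $\ov K=K/O_\caln(K)$ for $K\in\Fin(G)$.
In this step, ``bounded'' means bounded independently of $K$. By Proposition
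\ref{p:quotient}(b), it suffices to show that $|\ov K|$ is bounded.

Each $\ov K$ is a section of $\ov G$, so its Sylow $p$-subgroups have order
at most $p^a$. Also, $O_{p'}(\ov K)=1$. Let $E$ be the product of the
components of $\ov K$, with simple factors $\ov L_1,\dots,\ov L_m$. Then
$m\le a$, and $|C_{\ov K}(E)|$ is bounded by the first statement in
\eqref{e:F*}.

By the classification of finite simple groups and the bound on the Sylow
$p$-subgroups, each $\ov L_i$ has bounded order or is of Lie type of bounded
Lie rank. In the second case it is linear of bounded degree in its defining
characteristic, so $\rk_\ell(\ov L_i)$ is bounded for all other primes
$\ell$. By \eqref{e:F*}, there is thus a constant $c$ such that for each $K$,
we have $\rk_\ell(\ov K)>c$ for at most $a$ primes $\ell$. The same then
holds for $\ov G$: a failure at $a+1$ primes would be visible in one finite
subgroup of $\ov G$, and that subgroup embeds in some $\ov K$.

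So $\ov G$ is $\ell$-artinian for all but finitely many $\ell$. By
\eqref{e:acyclic}, only finitely many primes divide the orders of elements of
$\ov G$. By the classification again, together with Zsigmondy's theorem, only
finitely many finite simple groups have all their prime divisors in a given
finite set. So the $|\ov L_i|$ are bounded, and $|\ov K|$ is bounded by
\eqref{e:F*}.

\smallskip\noindent\textbf{Step 3.} Set $M=\bigcap_pR_p(G)$. This has finite
index in $G$ by Step 2 and \eqref{e:acyclic}. By Theorem \ref{t:main}(c),
$G\to G/M$ is a mod $p$ equivalence for every $p$. Both groups are rationally
acyclic, so it is an integral homology equivalence.
\end{proof}

\section{Fusion}\label{s:fusion}

To prove Theorem \ref{ThC}, we show that the $p$-fusion of $G$ determines the
fusion system of $G/R_p(G)$. The limit argument in the next lemma follows
\cite[\S1]{BLO9}.

\begin{Lem}\label{l:samefusion}
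Let $G$ and $H$ be locally finite $p$-artinian groups with the same
$p$-fusion, and let $S\le G$ and $U\le H$ be weakly Sylow $p$-subgroups. Then
$\ov\calf_S(G)\cong\ov\calf_U(H)$.
\end{Lem}

\begin{proof}
Fix a natural isomorphism $\eta\colon\Rep(-,G)\to\Rep(-,H)$. By naturality,
it preserves the classes of trivial homomorphisms, and hence preserves
kernels. Write $S$ as the union of finite subgroups $S_1\le S_2\le\cdots$.
Let $I_n$ be the set of $\varphi\in\Hom(S_n,U)$ that represent
$\eta[S_n\hookrightarrow G]$. It is nonempty, consists of injections, and has
finitely many orbits under conjugation by $U$ \cite[Lemma 1.4(a)]{BLO3}. So
we can choose one orbit in each $I_n$, compatibly with restriction. The
restriction maps between these orbits are onto, and hence
$\lim_nI_n\ne\varnothing$.

We thus have an injection $\alpha\colon S\to U$ such that
$\eta[\psi]=[\alpha\psi]$ for every $\psi\colon P\to S$ with $P$ a finite
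$p$-group. By symmetry, $U$ embeds in $S$. An artinian group is not
isomorphic to a proper subgroup of itself, so $\alpha$ is onto. Finally,
$\psi,\psi'\colon P\to S$ are $G$-conjugate if and only if $\alpha\psi$ and
$\alpha\psi'$ are $H$-conjugate. So $\alpha$ is an isomorphism of fusion
systems.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThC}]
Fix a natural isomorphism $\eta\colon\Rep(-,G)\to\Rep(-,H)$.

\smallskip\noindent\textbf{Step 1.} The group $H^n(G)$ is the group of
natural transformations $\Rep(-,G)\to H^n(-)$ of functors on finite
$p$-groups. This is the stable elements theorem when $G$ is finite, and both
sides are the inverse limits of their values on $\Fin(G)$. So
$H^*(H)\cong H^*(G)$ as algebras, and Theorem \ref{t:main} applies to both
groups. Let $\rho\colon G\to\ov G=G/R_p(G)$ and
$\sigma\colon H\to\ov H=H/R_p(H)$ be the projections.

\smallskip\noindent\textbf{Step 2.} A strongly closed set $\caln\subseteq G$
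assigns to each $x=[\psi]\in\Rep(P,G)$ the normal subgroup
$k(x)=\psi^{-1}(\caln)$ of $P$. These satisfy
$k(\varphi^*x)=\varphi^{-1}(k(x))$ for all $\varphi\colon P'\to P$.
Conversely, every such assignment $k$ comes from a unique strongly closed
set, namely the set of $p$-elements $g$ with
$k[\gen g\hookrightarrow G]=\gen g$. The set has finite corank exactly when
the groups $P/k(x)$ have bounded sectional rank.

So $\eta$ induces an order preserving bijection between the strongly closed
sets of finite corank in $G$ and in $H$. By Theorem \ref{t:main}(b), it sends
$\caln_p(G)$ to $\caln_p(H)$, and these are the sets of $p$-elements in
$\Ker(\rho)$ and $\Ker(\sigma)$. In other words,
\begin{equation}\label{e:kernels}
\Ker(\rho_*x)=\Ker(\sigma_*\eta(x))\qquad\text{for all }x\in\Rep(P,G).
\end{equation}

\smallskip\noindent\textbf{Step 3.} Let $Q$ be a finite $p$-group and let
$y=[\ov\psi]\in\Rep(Q,\ov G)$. A \emph{lift} of $y$ is a pair $(\pi,x)$,
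where $\pi\colon P\to Q$ is a surjection of finite $p$-groups,
$x\in\Rep(P,G)$, and $\pi^*y=\rho_*x$. The pullback $Y=Q\times_{\ov G}G$ is
locally finite and maps onto $Q$. So one of its finite $p$-subgroups maps
onto $Q$, and lifts exist. Given a lift, \eqref{e:kernels} shows that there
is a unique $\ov\eta(y)\in\Rep(Q,\ov H)$ with
$\pi^*\ov\eta(y)=\sigma_*\eta(x)$.

We claim that this does not depend on the lift. Let $(\pi_i,[\psi_i])$, for
$i=1,2$, be two lifts, defined on groups $P_i$. After conjugating the
$\psi_i$, we can assume that $\rho\psi_i=\ov\psi\pi_i$. We then have
homomorphisms $\varphi_i=(\pi_i,\psi_i)\colon P_i\to Y$. Let $Y_0$ be the
finite group generated by their images, and choose $P\in\Syl_p(Y_0)$
containing $\varphi_1(P_1)$. Since $P$ maps onto $Q$, some element of
$\Ker(Y_0\to Q)$ conjugates $\varphi_2(P_2)$ into $P$. This conjugation
changes neither $\pi_2$ nor $[\psi_2]$. So both lifts are pulled back from
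the lift given by the two projections of $P\le Q\times G$, and the claim
follows from the naturality of $\eta$.

A lift of $y$ pulls back along any homomorphism $\lambda\colon Q'\to Q$ to a
lift of $\lambda^*y$, defined on $Q'\times_QP$. So $\ov\eta$ is natural, and
the same construction applied to $\eta^{-1}$ gives its inverse. Thus $\ov G$
and $\ov H$ have the same $p$-fusion. By Lemma \ref{l:samefusion}, their
fusion systems are isomorphic. So by Theorems \ref{t:main}(c) and
\ref{t:known}(c),
\[ BG\pcom\simeq B\ov G\pcom\simeq B\ov H\pcom\simeq BH\pcom. \qedhere \]
\end{proof}

Acyclic groups show that $BG\pcom$ cannot determine the $p$-fusion of $G$
itself. By Theorems \ref{t:known} and \ref{t:main}, the correct converse is
this: for locally finite groups $G$ and $H$ with finitely generated
cohomology, $BG\pcom\simeq BH\pcom$ if and only if $G/R_p(G)$ and $H/R_p(H)$
have isomorphic fusion systems.

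\section{Examples}\label{s:examples}

We now prove Theorem \ref{ThD}. We start with two homomorphisms of finite
groups that agree on a Sylow $p$-subgroup but have very different
centralizers.

\begin{Lem}\label{l:finite}
There are finite solvable groups $\Gamma$ and $W$, a surjection
$\pi\colon W\to\Gamma$ whose kernel is a $p$-group, two homomorphic sections
$g_1,g_2\colon\Gamma\to W$ of $\pi$, and a homomorphism
$\varepsilon\colon W\to C_n$ with $n$ a power of $p$, such that the following
hold.
\begin{enuma}
\item $g_1$ and $g_2$ agree on some $U\in\Syl_p(\Gamma)$.
\item There is $c\in\Ker(\pi)$ of order $n$ that centralizes $g_1(\Gamma)$,
and $\varepsilon(c)$ generates $C_n$.
\item $C_W(g_2(\Gamma))\le\Ker(\varepsilon)$, and $\Ker(\varepsilon)$ has
exponent less than $n$.
\item There is a normal $p$-subgroup $Q\nsg\Gamma$ such that $C_W(g_2(Q))$ is
a $p$-group.
\end{enuma}
\end{Lem}

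\begin{proof}
Choose a prime $q\equiv1\pmod p$. Let $\Delta=C_q\rtimes T$ be nonabelian,
where $T=\gen t$ has order $p$. Let $V$ be a nontrivial simple
$\F_p\Delta$-module. It is faithful and has no nonzero $\Delta$-fixed vector.
Choose $0\ne v\in V$ fixed by $T$. The stabilizer of $v$ is $T$, and $T$ acts
freely on $\Delta v\smallsetminus\{v\}$ since $N_\Delta(T)=T$. Let $Q$ be a
second copy of $V$, and set $\Gamma=Q\rtimes\Delta$ and $U=QT$. Then
$C_\Gamma(Q)=Q$. Let $\chi\colon\Gamma\to\F_p$ be the homomorphism with
kernel $QC_q$ and $\chi(t)=1$.

Let $N$ be the $p$-group of permutations of $\Omega=V\times\F_p$ generated by
\[ \tau_w(x,y)=(x+w,y)\qquad\text{and}\qquad\sigma_u(x,y)=(x,y+u(x)), \]
for $w\in V$ and functions $u\colon V\to\F_p$. Let $\Gamma$ act on $\Omega$
through the action of $\Delta$ on the first coordinate. This action
normalizes $N$, so $E=N\rtimes\Gamma$ acts on $\Omega$. For each
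$\Delta$-invariant function $u$, the formula
$f_u(\gamma)=\sigma_{\chi(\gamma)u}\cdot\gamma$ defines a homomorphic section
$f_u\colon\Gamma\to E$.

Let $u_1$ and $u_2$ be the characteristic functions of $\{0\}$ and
$\Delta v$. Then $f_{u_2}(\Gamma)$ fixes $(0,0)$, while $f_{u_1}(\Gamma)$ has
no fixed point in $\Omega$. So these two sections are not conjugate in $E$.
Define $m\colon V\to\F_p$ by $m(t^ix)=i$, where $x$ runs through
representatives for the $T$-orbits in $\Delta v\smallsetminus\{v\}$, and
$m=0$ elsewhere. Conjugation by $\tau_v$ sends $\sigma_{u_1}t$ to
$\sigma_ut$, where $u$ is the characteristic function of $\{v\}$. Conjugation
by $\sigma_m$ sends $\sigma_ut$ to
$\sigma_{u+m-m\circ t^{-1}}t=\sigma_{u_2}t$. So with $z=\sigma_m\tau_v$, the
sections
\[ f_1=f_{u_1}\qquad\text{and}\qquad f_2=z^{-1}f_{u_2}(-)z \]
agree on $T$. Both are the inclusion on $Q$, which centralizes $N$. Thus
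$f_1$ and $f_2$ agree on $U$, and are not conjugate in $E$.

Let $n>|E|$ be a power of $p$, and let $c$ generate $C_n$. Let
$W\le E\wr C_n$ consist of the elements $(e_1,\dots,e_n)c^i$ for which the
$e_j$ all have the same image in $\Gamma$. Let $\pi$ and $\varepsilon$ be the
projections to $\Gamma$ and $C_n$, and set
\[ g_1=(f_1,f_1,\dots,f_1)\qquad\text{and}\qquad g_2=(f_2,f_1,\dots,f_1). \]
Then $\Ker(\pi)=N\wr C_n$, and (a) and (b) are clear. If
$(e_1,\dots,e_n)c^i$ centralizes $g_2(\Gamma)$ and $c^i\ne1$, then $e_1$
conjugates $f_1$ to $f_2$, which is impossible. Also,
$\Ker(\varepsilon)\le E^n$, and this proves (c). Point (d) holds since
$C_W(g_2(Q))\le\pi^{-1}(C_\Gamma(Q))=\pi^{-1}(Q)$.
\end{proof}

Fix data as in Lemma \ref{l:finite}. For $i=1,2$ and $k\ge0$, let $G_{i,k}$
be the group of sequences $(w_j)_{j\ge1}$ in $W$ for which there is
$\gamma\in\Gamma$ such that
\[ \pi(w_j)=\gamma\ \text{ for all }j\qquad\text{and}\qquad
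w_j=g_i(\gamma)\ \text{ for all }j>k. \]
These groups are finite. Their union $G_i=\bigcup_kG_{i,k}$ is countable,
locally finite, solvable, and of finite exponent. Let $S$ be the inverse
image of $U$ under the projection $G_i\to\Gamma$. By Lemma \ref{l:finite}(a),
it is the same group for $i=1$ and $i=2$. It is a subgroup of a power of the
finite $p$-group $\pi^{-1}(U)$, and hence is a nilpotent $p$-group. It has
finite index in $G_i$. It is a Sylow $p$-subgroup, since the image in
$\Gamma$ of any $p$-subgroup is conjugate to a subgroup of $U$.

Replacing $g_1(\gamma)$ by $g_2(\gamma)$ in the coordinates $j>k$ defines an
isomorphism $G_{1,k}\to G_{2,k}$ which is the identity on $S\cap G_{1,k}$. So
$G_1$ and $G_2$ induce the same homomorphisms between finite subgroups of
$S$. Hence $\Rep(-,G_1)$ and $\Rep(-,G_2)$ are the same quotient of
$\Hom(-,S)$, and the two groups have the same $p$-fusion.

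\begin{Lem}\label{l:telescope}
For $i=1,2$, set $X_i=\hocolim_k\,(BG_{i,k})\pcom$. Then
$X_i\simeq(BG_i)\pcom$.
\end{Lem}

\begin{proof}
The natural map $BG_i\simeq\hocolim_kBG_{i,k}\to X_i$ is a mod $p$
equivalence, so it suffices to show that $X_i$ is $p$-complete. For a finite
group $K$, the space $BK\pcom$ has fundamental group $K/O^p(K)$ and universal
cover $BO^p(K)\pcom$, and its homotopy groups are finite $p$-groups
\cite[VII.4.3]{BK}. In particular, its reduced integral homology is the
$p$-primary part of that of $K$.

Set $G'=\bigcup_kO^p(G_{i,k})$ and $S'=S\cap G'$. It follows that
$\pi_1(X_i)=G_i/G'$ is a quotient of $S$. It also follows that for $m>0$, the
homology group $H_m(\widetilde X_i;\Z)$ of the universal cover is the
$p$-primary part of $H_m(G';\Z)$, and hence is a quotient of $H_m(S';\Z)$ as
an $S$-module.

Since $S$ is nilpotent of finite exponent, $S'$ has a finite series of
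subgroups normal in $S$ whose factors are elementary abelian and centralized
by $S$. By induction on its length and the Lyndon--Hochschild--Serre spectral
sequence, $H_m(S';\Z)$ has finite exponent and $S$ acts nilpotently on it. So
$X_i$ is a nilpotent space \cite[\S II.2]{HMR}. By Serre class theory, each
of its homotopy groups has finite $p$-power exponent. Its Postnikov tower
thus refines to a tower of principal fibrations with fibres $K(A,m)$,
finitely many for each $m$, where $A$ is an $\F_p$-vector space. Such a space
is $p$-complete \cite[\S III.5]{BK}.
\end{proof}

\begin{Prop}\label{p:different}
The spaces $X_1$ and $X_2$ are not homotopy equivalent.
\end{Prop}

\begin{proof}
For a connected space $X$, the group $\pi_1(X)$ acts on the sets $[Y,X]_*$ of
pointed homotopy classes. Consider the following homotopy invariant property
of $X$:
\begin{equation}\label{e:star}
\parbox{0.85\textwidth}{for each finite pointed complex $Y$ and each
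$u\in[Y,X]_*$, the stabilizer of $u$ in $\pi_1(X)$ contains an element of
order $n$.}
\end{equation}

We first show that $X_1$ satisfies \eqref{e:star}. Since $Y$ is finite, $u$
factors through $(BG_{1,k})\pcom$ for some $k$. Let $c'\in G_1$ have $c$ in
coordinate $k+1$ and $1$ elsewhere. By Lemma \ref{l:finite}(b), $c'$
centralizes $G_{1,k}$. So the inclusion of $(BG_{1,k})\pcom$ in $X_1$ extends
to
\[ (BG_{1,k})\pcom\times B\gen{c'}\simeq B(G_{1,k}\times\gen{c'})\pcom, \]
and the class of $c'$ in $\pi_1(X_1)$ fixes $u$. The homomorphism
$(w_j)\mapsto\varepsilon(w_{k+1})$ to the $p$-group $C_n$ factors through
$\pi_1(X_1)$. So this class has order $n$.

We now show that $X_2$ does not satisfy \eqref{e:star}. Set $Z=BW\pcom$ and
$h=\kappa_W\circ Bg_2\colon B\Gamma\to Z$. By \cite[Proposition 2.1]{BLO1},
the component of $h|_{BQ}$ in $\map(BQ,Z)$ is the $p$-completion of the
corresponding component $BC_W(g_2(Q))$ of $\map(BQ,BW)$. By Lemma
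\ref{l:finite}(d), $\kappa_W$ thus induces an equivalence between these two
components. We model $BQ$ by $E\Gamma/Q$ and take homotopy fixed points for
the action of $\Gamma/Q$. This shows that $\kappa_W$ induces an equivalence
\[ BC_W(g_2(\Gamma))\simeq\map(B\Gamma,BW)_{Bg_2}\longrightarrow
\map(B\Gamma,Z)_h . \]
The stabilizer of $h\in[B\Gamma,Z]_*$ in $\pi_1(Z)=W/O^p(W)$ is the image of
$\pi_1(\map(B\Gamma,Z),h)$ under evaluation. So it is the image of
$C_W(g_2(\Gamma))$, and $\varepsilon$ vanishes on it by Lemma
\ref{l:finite}(c).

Let $Y_m$ be the $m$-skeleton of $B\Gamma$, a finite complex. The homotopy
groups of $Z$ are finite, so $[B\Gamma,Z]_*\cong\lim_m[Y_m,Z]_*$ by the
Milnor sequence. The stabilizers of the restrictions $h|_{Y_m}$ therefore
form a decreasing sequence of subgroups of the finite group $\pi_1(Z)$, whose
intersection is the stabilizer of $h$. Fix $m$ such that $h|_{Y_m}$ and $h$
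have the same stabilizer.

Let $u\colon Y_m\to X_2$ be induced by $\Gamma\cong G_{2,0}\le G_2$. For each
$j$, projection to the $j$-th coordinate induces a map $X_2\to Z$ that sends
$u$ to $h|_{Y_m}$. So if the class of $(w_j)\in G_2$ in $\pi_1(X_2)$ fixes
$u$, then $\varepsilon(w_j)=1$ for all $j$. By Lemma \ref{l:finite}(c),
$(w_j)$ has order less than $n$. Since $G_2$ maps onto $\pi_1(X_2)$, this
shows that \eqref{e:star} fails for $X_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThD}]
By Lemma \ref{l:telescope} and Proposition \ref{p:different}, the groups
$G_1$ and $G_2$ prove the theorem with condition (a).

For (b), we extend them by a $p'$-group. Write $g=g_1|_U=g_2|_U$, and choose
an odd prime $\ell\ne p$. Let $A=\F_\ell[W/g(U)]$ be the permutation module,
and let $e\in A$ be the basis vector given by the trivial coset. Let $G_i$
act coordinatewise on $\bigoplus_jA\le\prod_jA$, and set
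$\widehat G_i=(\bigoplus_jA)\rtimes G_i$. The projection
$\widehat G_i\to G_i$ is a mod $p$ equivalence. By Sylow's theorem, it
induces an isomorphism $\Rep(-,\widehat G_i)\cong\Rep(-,G_i)$. So
$\widehat G_1$ and $\widehat G_2$ have the same $p$-fusion and inequivalent
$p$-completed classifying spaces.

Let $\widehat S$ be the conjugate of $S$ by $(e,e,\dots)\in\prod_jA$. Its
elements are the sequences $\widehat s=((e-s_je,s_j))_j$ in $A\rtimes W$, for
$(s_j)\in S$. Since $s_j\in g(U)$ for almost all $j$, we have
$\widehat S\le\widehat G_1\cap\widehat G_2$. Each $p$-subgroup of
$\widehat G_i$ maps injectively to $G_i$, and $\widehat S$ maps onto the
Sylow subgroup $S$. So $\widehat S$ is weakly Sylow in both groups.

Let $x\in\widehat G_1$, with image $\gamma\in\Gamma$. If $\gamma\in U$, then
$x\in\widehat G_2$. Assume $\gamma\notin U$, set $a=g_1(\gamma)$, and choose
$k$ such that $x_j=(0,a)$ for all $j>k$. Let $x'\in\widehat G_2$ be obtained
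by replacing $a$ by $g_2(\gamma)$ in these coordinates.

Suppose that $\widehat s$ and ${}^x\widehat s$ both lie in $\widehat S$, and
let $j>k$. With $s'={}^as_j$, we have $a(e-s_je)=e-s'e$, so $s'$ fixes
$ae-e$. Now $ae$ and $e$ are distinct basis vectors and $\ell$ is odd, so
$s'$ fixes both of them. Thus $s'$ and $s_j$ lie in $g(U)$. So
$\widehat s_j=(0,g(y))$ for some $y\in U$ such that ${}^\gamma y\in U$, and
both $g_1(\gamma)$ and $g_2(\gamma)$ conjugate it to $(0,g({}^\gamma y))$.
Hence ${}^x\widehat s={}^{x'}\widehat s$.

This proves that
$\calf_{\widehat S}(\widehat G_1)\subseteq\calf_{\widehat S}(\widehat G_2)$,
and the opposite inclusion follows in the same way.
\end{proof}

We do not know whether there are examples as in Theorem \ref{ThD}(b) in which
$S$ is a Sylow $p$-subgroup, rather than only a weakly Sylow $p$-subgroup.

\end{document}
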